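\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

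\title{A sharp threshold for Jeffery--Hamel asymptotics\\ in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the far field of stationary Navier--Stokes flows in the half-plane with prescribed boundary velocity. For small data we give a necessary and sufficient condition for the existence of a solution that is small in the scale-invariant norm, and we determine its asymptote. The admissible data form a hypersurface if the flux $\Phi$ is nonnegative, and a slab of width comparable to $\sqrt{|\Phi|}$ if it is negative. For every negative flux, however large, all data of that flux near the Jeffery--Hamel inflow produce a solution asymptotic to it, with no compatibility condition. For small nonnegative flux and generic data, no weak solution is asymptotic to the small Jeffery--Hamel flow.
\end{abstract}

\noindent{\small\textit{MSC class:} 76D03, 76D05, 35Q30, 35B40}

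\section{Introduction}

In the half-plane $\Omega=\{(x,y)\in\R^2: y>0\}$ we consider the problem
\begin{equation}\label{ns}
\Delta u-\nabla p=u\cdot\nabla u,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=g,\qquad u\to0\ \text{at infinity}.
\end{equation}
The far field of the corresponding Stokes flow is fixed by two numbers, the flux and the asymmetry of the data,
\[
\Phi=\int_\R g_2\dd x,\qquad A=\int_\R g_1\dd x .
\]
The nonlinear equations conserve the first across horizontal lines, but not the second.

The natural candidates for the asymptote are the Jeffery--Hamel flows. In polar coordinates $(x,y)=r(\cos\theta,\sin\theta)$, these are the fields $U=r^{-1}f(\theta)e_r$ with
\begin{equation}\label{JH}
f''+4f+f^2=b,\qquad f(0)=f(\pi)=0,\qquad \int_0^\pi f\dd\theta=\Phi,
\end{equation}
where $b$ is a constant. For small $\Phi$ there is a small symmetric solution $U_\Phi^0$, with $f\approx\frac{2\Phi}{\pi}\sin^2\theta$. For small $\Phi<0$ there are two more, $U_\Phi^{\pm1}$, with $f\approx\pm\sqrt{-48\Phi/\pi}\,\sin2\theta$; see \cite{GW}. Bang, Gui, Liu, Wang and Xie \cite{BGLWX} proved that for every $\Phi<0$ exactly one solution of \eqref{JH} is negative on $(0,\pi)$. This pure inflow extends the branch $U^0_\Phi$, and we denote it by the same symbol.

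Jeffery--Hamel asymptotics were established for symmetric aperture domains with small flux by Galdi, Padula and Solonnikov \cite{GPS} and by Nazarov \cite{N}. Nazarov, Sequeira and Videman \cite{NSV1,NSV2} treated a half-plane joined to a channel, without symmetry. They solved the problem near $U^0_\Phi$ for small $\Phi<0$, and found the linearization to be ill-posed for $\Phi>0$. Rough wedges with small flux were considered recently by Li and Pan \cite{LP}. For \eqref{ns} itself, Guillod and Wittwer \cite{GW} constructed solutions asymptotic to $U^\sigma_\Phi$, $\sigma\in\{0,\pm1\}$, under two restrictions: the flux is small, and the asymmetry of the data is adjusted to satisfy a nonlinear compatibility condition. They also proved weak-strong uniqueness, later refined in \cite{CLP}. They expected Jeffery--Hamel behavior for $\Phi<0$, while their simulations suggested that $U_\Phi^0$ is in general not the asymptote for $\Phi>0$. In this paper we determine when the two restrictions are needed.

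Fix $\delta\in(0,\frac12]$. The data are taken in the Hilbert space $\cD$ with norm
\[
\|g\|^2=\|g\|_{H^1(\R)}^2+\|\langle x\rangle^{1/2+\delta}g\|_{L^2(\R)}^2 ,
\]
and $\cD_\Phi$ denotes the affine subspace of data with flux $\Phi$. We put $t=\log r$ and measure the size of $r|u|$ at distance $e^t$ by
\[
[u]_t=\|r^{1/2}u\|_{L^4(\Omega_t)},\qquad \Omega_t=\Omega\cap\{e^t<r<e^{t+1}\},\qquad \|u\|_*=\sup_{t\in\R}\,[u]_t .
\]
A weak solution is one with finite Dirichlet integral. We call it a Leray solution if it satisfies the energy inequality, and a strong solution if $\|u\|_*<\infty$ (Definition~\ref{def:sol}). Leray solutions exist for all small data.

\begin{thm}[small data]\label{thm:small}
There are constants $\nu,\eps_0,C>0$ with $C\nu<\eps_0$, a threshold
\[
a_*(\Phi)=0\quad(\Phi\ge0),\qquad a_*(\Phi)=\sqrt{-48\pi\Phi}\,\bigl(1+O(\Phi)\bigr)\quad(\Phi<0),
\]
and a Lipschitz function $\cA$ on $\{g\in\cD:\|g\|\le\nu\}$ with $|\cA(g)-A(g)|\le C\|g\|^2$, such that the following holds for $\|g\|\le\nu$.
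\begin{enumerate}
\item[(i)] If $\cA(g)=\sigma a_*(\Phi)$, where $\sigma\in\{0,\pm1\}$ and $\sigma=0$ when $\Phi\geq0$, then there is a strong solution with $[u-U^\sigma_\Phi]_t=O(e^{-\delta t})$ as $t\to\infty$.
\item[(ii)] If $|\cA(g)|<a_*(\Phi)$, then there is a strong solution with $[u-U^0_\Phi]_t=O(e^{-|\Phi|t/10})$.
\item[(iii)] If $|\cA(g)|>a_*(\Phi)$, then every weak solution has $\|u\|_*\ge\eps_0$. More precisely, there is $T=T(g)$ such that $[u]_T\ge\eps_0$ for every Leray solution. For $\Phi=0$, $T$ is comparable to $\cA(g)^{-2}$.
\end{enumerate}
In cases (i) and (ii), $\|u\|_*\le C\|g\|$ and $u$ is the only Leray solution. Along lines in the direction $((2\pi)^{-1/2}e^{-x^2/2},0)$, the difference quotients of $\cA$ lie in $[\frac12,\frac32]$.
\end{thm}

Thus a small solution exists if and only if $|\cA(g)|\le a_*(\Phi)$. The last sentence of the theorem shows that the level sets of $\cA$ are Lipschitz hypersurfaces, and case (i) contains the existence and asymptotics of \cite{GW} (Remark~\ref{rem:GW}). For $\Phi<0$ the compatibility condition is replaced by an inequality, which is sharp. For $\Phi\ge0$ it is necessary. For example, if $g=(\kappa e^{-x^2/2},0)$ with $\kappa\ne0$ arbitrarily small, then every weak solution has $\|u\|_*\ge\eps_0$.

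For inflows, the smallness of the flux can be dropped as well.

\begin{thm}[arbitrary negative flux]\label{thm:large}
For every $\Phi<0$ there are $\lambda,\nu_\Phi>0$ with the following property. For each $g\in\cD_\Phi$ with $\|g-U^0_\Phi(\cdot,1)\|\le\nu_\Phi$, problem \eqref{ns} has a strong solution with $[u-U^0_\Phi]_t=O(e^{-\lambda t})$. This solution is locally unique and depends analytically on $g$.
\end{thm}

Theorem~\ref{thm:small} leaves room for a solution that becomes large at some distance and then returns to $U^0_\Phi$. For nonnegative flux we exclude this generically, for data of any size. This proves what the simulations of \cite{GW} suggested.

\begin{thm}[generic behavior for nonnegative flux]\label{thm:generic}
Let $0\le\Phi\le\nu$. For all $g$ in a residual subset of $\cD_\Phi$, every weak solution of \eqref{ns} satisfies $\limsup_{t\to\infty}[u]_t\ge\eps_0$. In particular, no weak solution is asymptotic to $U^0_\Phi$.
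\end{thm}

We do not decide whether the solutions in Theorem~\ref{thm:small}(iii) and Theorem~\ref{thm:generic} can still be bounded by $M/r$ with a large constant $M$. The computations of Dormy and Moffatt \cite{DM} for a moving piece of wall point instead to a wall jet.

The mechanism behind Theorem~\ref{thm:small} is that the asymmetry $a(t)$ seen at distance $e^t$ evolves, to leading order, by
\begin{equation}\label{amp}
a'=\frac{a}{2\pi}\Bigl(\Phi+\frac{a^2}{48\pi}\Bigr).
\end{equation}
The equilibria of this equation were computed in \cite{GW}, and the cubic obstruction at $\Phi=0$ also appears in \cite{DM}. Its subcritical character agrees with the formal study of Banks, Drazin and Zaturska \cite{BDZ}. We justify it by a center manifold argument in the spirit of Kirchg\"assner and Mielke \cite{K,M}, and use the energy inequality to transfer it to all Leray solutions. A related nonexistence of small solutions, for the forced equations in the whole plane, was proved by Fujii \cite{F} with a different method.

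Theorem~\ref{thm:large} rests on two multipliers, one for each sign of $b$ in \eqref{JH}. For $b>0$ we divide the stream function by the background speed, a device from boundary layer theory \cite{GI,GZ}; Gao and Xin \cite{GX} have treated convergent channels at small viscosity. For $b\le0$ we use a one-sided convolution in $t$. Theorem~\ref{thm:generic} uses the Sard--Smale theorem \cite{S}, which was first applied to stationary flows by Foias and Temam \cite{FT}.

Sections~\ref{sec:spaces} and~\ref{sec:stokes} contain the function spaces and the linear theory. Theorem~\ref{thm:small} is proved in Sections~\ref{sec:strong} and~\ref{sec:weak}, Theorem~\ref{thm:large} in Section~\ref{sec:large}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}. The appendix computes the right-hand side of \eqref{amp}.

\section{Function spaces}\label{sec:spaces}

We write $\nabla^\perp\psi=(\partial_y\psi,-\partial_x\psi)$, $(\nabla v)_{ij}=\partial_jv_i$ and $(u\otimes w)_{ij}=u_iw_j$. Test fields are smooth, divergence free and compactly supported in $\Omega$. On the strip $\Sigma=\R\times(0,\pi)$ of the variables $(t,\theta)$ we put $D=\partial_t^2+\partial_\theta^2$, so that
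\begin{equation}\label{bih}
\Delta^2=r^{-4}(D-4\partial_t+4)D .
\end{equation}
For tensor fields let $\{Q\}_t=\|rQ\|_{L^2(\Omega_t)}$. Then $\{u\otimes w\}_t\le[u]_t[w]_t$, and the Navier--Stokes scaling acts on both quantities by translation in $t$. If $v$ vanishes on $\partial\Omega$, the Poincar\'e and Sobolev inequalities on $\Omega_t$ give
\begin{equation}\label{sob}
[v]_t\le C\{\nabla v\}_t,\qquad\text{and hence}\qquad \bigl\||u||v|\bigr\|_2\le C\|u\|_*\|\nabla v\|_2 .
\end{equation}

\begin{defn}[energy spaces]
For $\beta\in\R$, $V_\beta$ is the Hilbert space of divergence-free fields $v\in H^1_{\rm loc}(\overline\Omega)$ with zero trace and $\|\jr^\beta\nabla v\|_2<\infty$. We put $V=V_0$.
\end{defn}

Each $v\in V_\beta$ has a stream function $\psi$ that vanishes on $\partial\Omega$ together with its gradient. By Poincar\'e's inequality in $\theta$, $\nabla^2\psi$ controls $\nabla\psi/r$ and $\psi/r^2$ in $L^2(\Omega_t)$. Cutting off $\psi$ therefore shows that test fields are dense in $V_\beta$. Every element of $V_{-\beta}^*$ has the form $\varphi\mapsto\int Q:\nabla\varphi$ with $\jr^\beta Q\in L^2$.

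\begin{defn}[weights]
A weight is a positive function $\mu$ on $\R$ such that $\log\mu$ is $\frac34$-Lipschitz. For a field $u$ and a function $a(t)$ we put
\[
\|u\|_\mu=\sup_t\,[u]_t/\mu(t),\qquad |a|_\mu=\sup_t|a(t)|/\mu(t).
\]
\end{defn}

\begin{rem}\label{rem:GW}
The domain of \cite{GW} is $\{y>1\}$, which explains the trace $U(\cdot,1)\in\cD$ in Theorem~\ref{thm:large}. Moving the pole of $U$ changes it by $O(r^{-2})$. The perturbations allowed in \cite{GW} satisfy $|\hat g|\le C\langle k\rangle^{-3}$ and $\partial_k\hat g\in L^p$ for $1\le p<1/(2-q_0)$, with some $q_0\in(1,2)$. By Sobolev embedding they belong to $\cD$ if $\delta<q_0-1$. For a strong solution, interior estimates on discs of radius $y/2$ show that $y|u|+y^2|\nabla u|$ is bounded, and that $[u-U]_t\to0$ implies $y|u-U|\to0$ as $r\to\infty$.
\end{rem}

\section{Stokes system}\label{sec:stokes}

The Poisson kernel of the Stokes system in $\Omega$ is the matrix $P=\frac{2y}{\pi r^2}\,e_r\otimes e_r$. Its columns are
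\[
P_1=\frac{\sin2\theta}{\pi r}\,e_r,\qquad P_2=\frac{2\sin^2\theta}{\pi r}\,e_r .
\]

\begin{lem}[extension of the data]\label{lem:ext}
For $g\in\cD$, the Stokes flow $h=P*g$ with trace $g$ satisfies $\|\nabla h\|_2+\|h\|_4+\|h\|_\infty\le C\|g\|$ and
\[
\bigl[h-\one_{r>1}(AP_1+\Phi P_2)\bigr]_t\le C\|g\|\min(e^t,e^{-\delta t}).
\]
\end{lem}

\begin{proof}
The Fourier transform of $P$ in $x$ is $e^{-|k|y}$ times a matrix that is affine in $ky$ and $|k|y$. This gives the bound on $\nabla h$. Since $|P|$ is at most twice the harmonic Poisson kernel, $|h|\le C\min(Mg(x),y^{-1/2}\|g\|_2)$, where $M$ is the maximal function. Hence $\|h\|_\infty\le C\|g\|_\infty$, which settles the case $t\le0$. Moreover $\int_0^\infty|h|^4\dd y\le C\|g\|_2^2\,Mg(x)^2$, so $\|h\|_4\le C\|g\|_2$.

Let $R=e^t\ge1$ and split $g$ at $|x'|=R/2$. The outer part has $L^1$ norm at most $CR^{-\delta}\|g\|$ and $L^2$ norm at most $CR^{-1/2-\delta}\|g\|$, and we apply the $L^4$ bound to it. For the inner part we use $|P(x-x',y)-P(x,y)|\le C|x'|R^{-2}$ on $\Omega_t$, together with $\int_{|x'|<R}|x'||g|\le CR^{1-\delta}\|g\|$.
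\end{proof}

For a tensor $Q\in L^2(\Omega)$, let $\cG Q\in V$ be defined by $\int\nabla\cG Q:\nabla\varphi=\int Q:\nabla\varphi$ for all $\varphi\in V$. We split off the part of $\cG Q$ that does not decay faster than $1/r$ by writing
\begin{equation}\label{defK}
\cG Q=\Bigl(\int_{-\infty}^t\ell(Q)\Bigr)P_1+\cK Q,\qquad \ell(Q)(t)=\int_0^\pi r^2Q_{12}\dd\theta .
\end{equation}
Note that $\int_t^{t+1}|\ell(Q)|\le C\{Q\}_t$. Fix a smooth function $\zeta(t)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The field $Z=\nabla^\perp(\pi^{-1}\zeta\sin^2\theta)$ belongs to $V$ and equals $P_1$ for $t\ge1$.

\begin{prop}[Green operator]\label{prop:green}
For all $t\in\R$,
\[
\{\nabla\cK Q\}_t\le C\sum_{j\ge0}e^{-2j}\{Q\}_{t+j}+C\sum_{j<0}e^{j}\{Q\}_{t+j}.
\]
\end{prop}

\begin{proof}
By linearity and scaling, we may assume that $Q$ is supported in $\Omega_0$ with $\|Q\|_2=1$, and we must show $\{\nabla\cK Q\}_t\le C\min(e^{2t},e^{-t})$. Let $v=\cG Q=\nabla^\perp\psi$. For $|t|\le3$ the claim follows from $\|\nabla v\|_2\le1$ and $\|\ell(Q)\|_{L^2(\R)}\le C$. For $r<1$, $\psi$ is biharmonic and vanishes with its gradient on the boundary. So $\nabla v$ is bounded near the origin, which gives the claim for $t<-3$.

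The Kelvin transform $\psi^\sharp(t,\theta)=e^{2t}\psi(-t,\theta)$ preserves biharmonicity and the boundary conditions. It also preserves the norm $\|e^{-t}\psi\|_{H^2(\Sigma)}\simeq\|\nabla^2\psi\|_2$. Thus $\psi^\sharp$ is $y^2$ times a smooth function near the origin, with uniform bounds. Transforming back, we obtain $v=cZ+w$ with $|w|+r|\nabla w|\le Cr^{-2}$ for $t>3$.

It remains to show that $c=\int Q_{12}$. We test with $\nabla^\perp\bigl((1-\zeta(t-n))y^2/2\bigr)$ and let $n\to\infty$. The tensor $Q$ contributes $\int Q_{12}$, and $w$ contributes $\int\partial_yw_1=0$. The function $\Delta^2(\zeta\sin^2\theta)$ has compact support, and by \eqref{bih} the contribution of $Z$ is
\[
\frac1{2\pi}\int_\Sigma\sin^2\theta\,(D-4\partial_t+4)D(\zeta\sin^2\theta)
=-\frac2\pi\int_0^\pi\sin^2\theta\,(\sin^2\theta)''\dd\theta=1 .\qedhere
\]
\end{proof}

Summing over half-annuli extends $\cK$ to all $Q$ with $\sup_t\{Q\}_t<\infty$. By \eqref{sob}, for every weight $\mu$,
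\begin{equation}\label{Kmu}
\|\cK Q\|_\mu\le C\sup_t\{Q\}_t/\mu(t).
\end{equation}

\begin{cor}[index of the Stokes operator]\label{cor:index}
Let $1<\beta<2$. If $\jr^\beta Q\in L^2$, then $\cG Q-(\int_\Omega Q_{12})Z\in V_\beta$. The Stokes operator $V_\beta\to V_{-\beta}^*$ is Fredholm of index $-1$.
\end{cor}

\begin{proof}
For $t\ge1$ the field in question equals $\cK Q-(\int_t^\infty\ell(Q))P_1$. The first claim follows from Proposition~\ref{prop:green} and Young's inequality in $\ell^2$ with the weight $e^{(\beta-1)j}$. The Stokes operator is injective because $V_\beta\subset V$. Since $Z\notin V_\beta$, its range is the annihilator of the field $(y,0)\in V_{-\beta}$.
\end{proof}

\section{Strong solutions for small data}\label{sec:strong}

Let $B(u,w,z)=\int_\Omega z\cdot(u\cdot\nabla)w$.

\begin{defn}[solutions]\label{def:sol}
A weak solution of \eqref{ns} is a field $u=h+v$, with $h=P*g$ and $v\in V$, such that $\int\nabla v:\nabla\varphi=B(u,\varphi,u)$ for all test fields $\varphi$. It is a Leray solution if $\|\nabla v\|_2^2\le B(u,v,h)$, and a strong solution if $\|u\|_*<\infty$.
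\end{defn}

A strong solution lies in $L^4$ and satisfies $u=h+\cG(u\otimes u)$. It is a Leray solution: by \eqref{sob}, the form $\varphi\mapsto B(u,\varphi,\varphi)$ is continuous on $V$, and it vanishes on test fields.

We fix a small $\eps>0$, and then $\nu>0$ much smaller than $\eps^2$. Constants $C$ depend on $\delta$ only. In this section and the next, $\|g\|\le\nu$, so that $|\Phi|\le C\nu$.

If $\|F\|_*$ is small, then by \eqref{Kmu} the equation $u=F+\cK(u\otimes u)$ has a unique small solution $u=\cS(F)$, which is analytic in $F$. For every weight $\mu$, the Picard iterates satisfy
\[
\|\cS(F)-\cS(\tilde F)\|_\mu\le2\|F-\tilde F\|_\mu ,
\]
and so does their limit. Let $\chi$ be a smooth function with $\chi(s)=s$ for $|s|\le\eps$, $|\chi|\le2\eps$, $|\chi'|\le1$ and $|\chi''|\le C/\eps$. For $\|F\|_*\le\eps$ and any measurable function $a(t)$, define
\[
\cU(F,a)=\cS\bigl(F+\chi(a)P_1\bigr),\qquad N(F,a)=\ell\bigl(\cU(F,a)\otimes\cU(F,a)\bigr).
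\]
Then $\|\cU\|_*\le C\eps$ and $\int_t^{t+1}|N|\le C\eps^2$. With $d=\|F-\tilde F\|_\mu+|a-\tilde a|_\mu$, we have
\begin{equation}\label{lip}
\|\cU(F,a)-\cU(\tilde F,\tilde a)\|_\mu\le Cd,\qquad
\int_t^{t+1}|N(F,a)-N(\tilde F,\tilde a)|\le C\eps\,\mu(t)\,d .
\end{equation}

For a constant $s\in[-\eps,\eps]$, the field $W_s=\cU(\Phi P_2,s)$ is homogeneous of degree $-1$, and $m(s)=N(\Phi P_2,s)$ is a number. We show in the appendix that $m(s)=s\,m_0(s^2,\Phi)$, where $m_0$ is analytic and
\begin{equation}\label{m0}
m_0(s^2,\Phi)=\frac{\Phi}{2\pi}+\frac{s^2}{96\pi^2}+O(\Phi^2+s^4).
\end{equation}
For $\Phi<0$, let $a_*(\Phi)$ be the positive zero of $m$; for $\Phi\ge0$, let $a_*(\Phi)=0$. Then $a_*\le\eps/4$, and $m(s)/s$ has the sign of $|s|-a_*$. The appendix also shows that $W_{\sigma a_*}=U^\sigma_\Phi$.

We call $\bar a$ a \emph{center solution} if $\bar a'=N(\Phi P_2,\bar a)$ on $\R$, and we then write $\bar u=\cU(\Phi P_2,\bar a)$. Put $\eta=\delta/2$.

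\begin{lem}[center solutions]\label{lem:center}
For each $s\in\R$ there is exactly one center solution with $\bar a(0)=s$. It is constant or strictly monotone. Whenever $|\bar a(t)|\le\eps$,
\begin{equation}\label{step}
\bar a(t+1)-\bar a(t)=(1+O(\eps))\,m(\bar a(t)),\qquad [\bar u-W_{\bar a(t)}]_t\le C|m(\bar a(t))| .
\end{equation}
If $s\in\{0,\pm a_*\}$, then $\bar a$ is constant. If $|s|<a_*$, then $|\bar a|$ is nonincreasing and is $O(e^{-|\Phi|t/10})$. If $a_*<|s|\le\eps$, then $|\bar a|$ increases for $t\geq0$ and eventually exceeds $\eps$.
\end{lem}

\begin{proof}
By \eqref{lip}, the map $a\mapsto s+\int_0^tN(\Phi P_2,a)$ is a contraction for the weight $\mu=e^{\eta|t|}$. Every solution grows at most linearly, so it is the fixed point. Translates of center solutions are center solutions. Hence one that takes the same value twice is periodic. Near an extremum it then has arbitrarily small periods, so it is constant.

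It suffices to prove \eqref{step} at $t=0$. The contraction maps the constant $s$ to $s+m(s)t$, so $|\bar a-s|_\mu\le C|m(s)|$. Both estimates now follow from \eqref{lip}. The remaining statements follow from \eqref{step} and the sign of $m$, since distinct solutions do not cross. For the rate, note that $\bar a(t+1)/\bar a(t)\le1-|\Phi|/10$ for large $t$ when $0<|s|<a_*$, by \eqref{m0}.
\end{proof}

\begin{lem}[asymptotic phase]\label{lem:phase}
Let $\mu_1=e^{-\delta t}$ and $\|F\|_*\le\eps$. Suppose that
\[
a(t)=c+\int_0^tN(F,a)+e(t),\qquad K=\|F-\Phi P_2\|_{\mu_1}+|e|_{\mu_1}<\infty ,
\]
where $c$ is a constant. Then there is a center solution with
\[
|\bar a-a|_{\mu_1}+\|\bar u-\cU(F,a)\|_{\mu_1}\le CK .
\]
\end{lem}

\begin{proof}
By \eqref{lip}, the equation
\begin{equation}\label{alpha}
\alpha(t)=-e(t)-\int_t^\infty\bigl(N(\Phi P_2,a+\alpha)-N(F,a)\bigr)
\end{equation}
is solved by contraction in $|\cdot|_{\mu_1}$, with $|\alpha|_{\mu_1}\le CK$. The function $\bar a=a+\alpha$ is absolutely continuous, with derivative $N(\Phi P_2,\bar a)$.
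\end{proof}

We now turn to the boundary value problem. Let $F_g=h-\one_{r>1}AP_1$, and let $\mu_0$ be the weight equal to $e^{3t/4}$ for $t\le0$ and to $e^{\eta t}$ for $t\ge0$. By Lemma~\ref{lem:ext} and \eqref{lip}, the equation
\begin{equation}\label{data}
a(t)=A\one_{t>0}+\int_{-\infty}^tN(F_g,a)
\end{equation}
is solved by contraction in $|\cdot|_{\mu_0}$. Denote the solution by $a_g$ and put $u_g=\cU(F_g,a_g)$. Both vanish for $g=0$, and
\begin{equation}\label{datalip}
|a_g-a_{\tilde g}|_{\mu_0}+\|u_g-u_{\tilde g}\|_{\mu_0}\le C\|g-\tilde g\| .
\end{equation}
Lemma~\ref{lem:phase} applies with $e=-A\one_{t\le0}$ and $K\le C\|g\|$. It yields a center solution $\bar a_g$ with
\begin{equation}\label{shadow}
|\bar a_g(t)-a_g(t)|+[\bar u_g-u_g]_t\le C\|g\|e^{-\delta t}\qquad(t\in\R).
\end{equation}
We define $\cA(g)=\bar a_g(0)$.

\begin{lem}[the function $\cA$]\label{lem:A}
We have $|\cA(g)-A(g)|\le C\|g\|^2$, and the Lipschitz constant of $\cA-A$ is at most $C\eps$.
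\end{lem}

\begin{proof}
Put $\alpha=\bar a_g-a_g$, $w=\bar u_g-u_g$ and $Q=u_g\otimes w+w\otimes u_g+w\otimes w$. By \eqref{alpha} and \eqref{data},
\begin{gather*}
w=\Phi P_2-F_g+\bigl(\chi(a_g+\alpha)-\chi(a_g)\bigr)P_1+\cK Q,\qquad
\alpha=A\one_{t\le0}-\int_t^\infty\ell(Q),\\
\cA-A=\int_{-\infty}^0\ell(u_g\otimes u_g)-\int_0^\infty\ell(Q).
\end{gather*}
The first claim follows from \eqref{datalip} and \eqref{shadow}.

For the second, let $\Delta$ denote the difference between the values for two data, and let $\mu_2=e^{-\eta t}$. Then $\mu_0\mu_1\le\mu_2$. The norms $\|\Delta w\|_{\mu_2}$ and $|\Delta\alpha|_{\mu_2}$ are finite, because for $t<0$ the field $w$ is bounded in $[\,\cdot\,]_t$ and $\alpha$ grows at most linearly. By \eqref{datalip} and \eqref{shadow},
\begin{align*}
\{\Delta Q\}_t&\le C\eps\,\mu_2(t)\bigl(\|\Delta w\|_{\mu_2}+\|\Delta g\|\bigr),\\
\bigl|\Delta\bigl(\chi(a_g+\alpha)-\chi(a_g)\bigr)\bigr|&\le|\Delta\alpha|+C\eps^{-1}|\alpha||\Delta a_g|\le|\Delta\alpha|+C\mu_2\|\Delta g\| .
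\end{align*}
Therefore
\[
\|\Delta w\|_{\mu_2}\le C\bigl(\|\Delta g\|+|\Delta\alpha|_{\mu_2}\bigr),\qquad
|\Delta\alpha|_{\mu_2}\le C\|\Delta g\|+C\eps\|\Delta w\|_{\mu_2}.
\]
So both norms are at most $C\|\Delta g\|$, and the formula for $\cA-A$ gives $|\Delta(\cA-A)|\le C\eps\|\Delta g\|$.
\end{proof}

For small $\eps$, this proves the statements about $\cA$ in Theorem~\ref{thm:small}.

\begin{proof}[Proof of existence in Theorem~\ref{thm:small}(i) and (ii)]
If $|\cA(g)|\le a_*$, then $|\bar a_g(t)|\le|\cA(g)|\le C\|g\|$ for $t\ge0$, by Lemma~\ref{lem:center}. Using \eqref{shadow} for $t\geq0$ and \eqref{datalip} for $t\le0$, we get $|a_g|\le C\|g\|\le\eps$ on $\R$. Hence $\chi(a_g)=a_g$ and $\|u_g\|_*\le C\|g\|$. Since also $[u_g]_t\le Ce^{3t/4}$ for $t\le0$, we have $u_g\otimes u_g\in L^2$. By \eqref{defK} and \eqref{data},
\[
u_g=F_g+a_gP_1+\cK(u_g\otimes u_g)=h+\cG(u_g\otimes u_g).
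\]
So $u_g$ is a strong solution. Its asymptotics follow from \eqref{shadow}, Lemma~\ref{lem:center} and the bound $\|W_s-W_0\|_*\le C|s|$.
\end{proof}

\section{Weak solutions and uniqueness}\label{sec:weak}

Leray solutions are obtained in the usual way; compare \cite[\S5]{GW}. The Galerkin approximations satisfy $\|\nabla v\|_2^2-B(v,v,h)=B(h,v,h)$. By \eqref{sob} the left-hand side is a coercive quadratic form on $V$, and the right-hand side is a bounded linear form. This gives a uniform bound and, by weak lower semicontinuity, the energy inequality in the limit.

The next lemma is the weak-strong argument of \cite{GW,CLP}, with an error term.

\begin{lem}[weak-strong stability]\label{lem:ws}
Let $\hat u=h+\hat v$ with $\hat v\in V$, and let $\|\hat u\|_*+\|h\|_*$ be small. Suppose that $\hat v=\cG(\hat u\otimes\hat u+E)$ with $E\in L^2$. Then every Leray solution satisfies $\|\nabla(u-\hat u)\|_2\le2\|E\|_2$.
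\end{lem}

\begin{proof}
Let $u=h+v$ and $d=u-\hat u\in V$. Let $\hat v_n$ be obtained by cutting off the stream function of $\hat v$ at $r\sim n$. Then $\hat v_n\to\hat v$ in $V$ and in $L^4$, and $\|\hat v_n\|_*\le C\|\hat v\|_*$ by Poincar\'e's inequality in $\theta$. Applying \eqref{sob} on the half-annuli outside $r\sim n$, we see that $|u||\hat v_n-\hat v|\to0$ in $L^2$. Also $|u||h|$ and $|u||\hat v|$ lie in $L^2$.

We test the equation for $u$ with $\hat v_n$, which gives
\[
\int\nabla v:\nabla\hat v_n=-B(u,u,\hat v_n)=-B(u,d,\hat v_n)+B(u,\hat v_n,\hat u).
\]
Since $B(u,\hat v_n,\hat v_n)=0$, in the limit we obtain $\int\nabla v:\nabla\hat v=-B(u,d,\hat v)+B(u,\hat v,h)$. Subtracting this from the energy inequality yields $\int\nabla v:\nabla d\le B(u,d,\hat u)$. On the other hand, $\int\nabla\hat v:\nabla d=B(\hat u,d,\hat u)+\int E:\nabla d$. Hence
\[
\|\nabla d\|_2^2\le B(d,d,\hat u)-\int E:\nabla d\le C\|\hat u\|_*\|\nabla d\|_2^2+\|E\|_2\|\nabla d\|_2 .\qedhere
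\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:small}]
Uniqueness in (i) and (ii) is Lemma~\ref{lem:ws} with $E=0$.

Let $|\cA(g)|>a_*$. By Lemma~\ref{lem:center}, there is a first time $T_1>0$ with $|\bar a_g(T_1)|=\eps/2$. We have $T_1\geq2$, because $\bar a_g$ changes by at most $C\eps^2$ per unit time. By \eqref{datalip} and \eqref{shadow}, $|a_g|\le\eps$ for $t\le T_1$. Put $Q=\one_{t<T_1}u_g\otimes u_g\in L^2$ and
\[
\hat u=h+\cG Q=F_g+a_g(\min(t,T_1))P_1+\cK Q .
\]
Then $\|\hat u\|_*\le C\eps$. For $t<T_1$ we have $u_g-\hat u=\cK(\one_{t>T_1}u_g\otimes u_g)$, so Proposition~\ref{prop:green} gives
\[
[u_g-\hat u]_t\le C\eps^2e^{2(t-T_1)}\qquad(t\le T_1-1).
\]
The error $E=Q-\hat u\otimes\hat u$ therefore satisfies $\{E\}_t\le C\eps^2\min(1,e^{2(t-T_1)})$. Summing over half-annuli, we find $\|E\|_2\le C\eps^2e^{-T_1}$.

By Lemma~\ref{lem:ws} and \eqref{sob}, every Leray solution satisfies $[u-\hat u]_t\le C\eps^2e^{t-T_1}$. Together with \eqref{step} and \eqref{shadow}, this gives
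\[
[u-W_{\bar a_g(t)}]_t\le C\bigl(|m(\bar a_g(t))|+\|g\|e^{-\delta t}+\eps^2e^{t-T_1}\bigr)\qquad(0\le t\le T_1-1).
\]
At $T=T_1-1$ the right-hand side is $O(\eps^2)$, while $[W_{\bar a_g(T)}]_T\ge\frac\eps2[P_1]_0-C\eps^2$. Thus $[u]_T\ge\eps_0$, where $\eps_0=c_0\eps$ and $c_0$ is any sufficiently small constant. A weak solution that is not a Leray solution has $\|u\|_*=\infty$, so $\|u\|_*\ge\eps_0$ in all cases.

Finally, let $\Phi=0$. By \eqref{m0} and \eqref{step}, $\bar a_g^{-2}$ decreases by an amount comparable to $1$ per unit time. Since $|\cA(g)|\ll\eps$, the time $T$ is comparable to $\cA(g)^{-2}$.
\end{proof}

\section{Strong solutions for arbitrary negative flux}\label{sec:large}

We first set up the problem near an arbitrary Jeffery--Hamel flow $U$ of flux $\Phi$. Let $\tilde U(x,y)=U(x,y+1)$, $0<\lambda<\delta$ and $\beta=1+\lambda$. We write
\[
g=\tilde U|_{\partial\Omega}+\gamma,\qquad u=\tilde U+w,\qquad w=\cE\gamma+v,\qquad \cE\gamma=P*\gamma-A(\gamma)Z ,
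\]
with $\gamma\in\cD_0$ and $v\in V_\beta$. For test fields $\varphi$, define
\[
\langle\cF(v,\gamma),\varphi\rangle=\int_\Omega\bigl(\nabla w-\tilde U\otimes w-w\otimes\tilde U-w\otimes w\bigr):\nabla\varphi .
\]
By Lemma~\ref{lem:ext} and \eqref{sob},
\[
\|w\|_{L^4(r<1)}^2+\sum_{j\ge0}e^{2\lambda j}[w]_j^2\le C\bigl(\|\gamma\|^2+\|v\|_{V_\beta}^2\bigr).
\]
Hence the three tensor products lie in $\jr^{-\beta}L^2$. The term $\nabla(P*\gamma)$ contributes nothing, and $\nabla Z$ contributes a compactly supported force. So $\cF:V_\beta\times\cD_0\to V_{-\beta}^*$ is a continuous polynomial map. Its zeros are strong solutions with $[u-U]_t=O(e^{-\lambda t})$.

By the implicit function theorem, Theorem~\ref{thm:large} follows from the next proposition. Local uniqueness is meant with respect to $v\in V_\beta$.

\begin{prop}[linearization at a pure inflow]\label{prop:iso}
If $f<0$ on $(0,\pi)$, then $\partial_v\cF(0,0):V_\beta\to V_{-\beta}^*$ is an isomorphism for all small $\lambda>0$.
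\end{prop}

In the rest of this section, polar coordinates are centered at the pole $(0,-1)$ of $\tilde U$. Then $\Omega$ becomes
\[
\Sigma'=\{(t,\theta)\in\Sigma: e^t\sin\theta>1\},
\]
and we extend functions in $H^2_0(\Sigma')$ by zero to $\Sigma$. Put $q=-f>0$, so that
\begin{equation}\label{q}
q''=q^2-4q-b,\qquad \tfrac12q''''=\bigl((q-2)q'\bigr)' .
\end{equation}
By \eqref{bih}, the equation for the stream function is
\[
(D-4\partial_t+4)D\psi=\psi_\theta(\partial_t-2)D\psi-\psi_tD\psi_\theta .
\]
Its linearization at $\psi_\theta=-q$ is
\[
\cL\phi=D^2\phi-2\operatorname{div}\bigl((q-2)\nabla\phi\bigr)+(q-4)D\phi_t-q''\phi_t ,
\]
where $\nabla$ and $\operatorname{div}$ now refer to $(t,\theta)$. For $v=\nabla^\perp\phi$ and $\varphi=\nabla^\perp(r^2\xi)$ we have $\langle\partial_v\cF(0,0)v,\varphi\rangle=\int_\Sigma\xi\,\cL\phi$. The norms of $v$ in $V_\beta$ and of $\varphi$ in $V_{-\beta}$ are equivalent to $\|e^{\lambda t}\phi\|_{H^2}$ and $\|e^{-\lambda t}\xi\|_{H^2}$.

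The operator $e^{\lambda t}\cL e^{-\lambda t}$ depends continuously on $\lambda$. So it is enough to show that $\cL:H_0^2(\Sigma')\to H^{-2}(\Sigma')$ is an isomorphism. By the Lax--Milgram lemma, this holds if there is an automorphism $J$ of $H^2_0(\Sigma')$ with
\begin{equation}\label{coerc}
\langle\cL\phi,J\phi\rangle\ge\kappa\|\phi\|_{H^2}^2 .
\end{equation}
Here $\kappa>0$ and $C$ denote constants that may depend on $q$. The following two lemmas provide $J$, and so prove the proposition.

\begin{lem}[the case $b>0$]
If $b>0$, then \eqref{coerc} holds with $J\phi=\phi/(q+c)$ for small $c>0$.
\end{lem}

\begin{proof}
Let $\rho=q+c$, $\phi=\rho G$ and $\Gamma=G_{\theta\theta}-G_{tt}$. Integration by parts gives
\begin{align*}
\int G\,D^2\phi&=\int\rho(DG)^2-2q''G_\theta^2+\tfrac12q''''G^2\\
&=\int\rho\,(\Gamma^2+4G_{t\theta}^2)-2q''|\nabla G|^2+\tfrac12q''''G^2,\\
-2\int G\operatorname{div}\bigl((q-2)\nabla\phi\bigr)&=\int2(q-2)\rho|\nabla G|^2-\bigl((q-2)q'\bigr)'G^2,\\
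\int G\bigl((q-4)D\phi_t-q''\phi_t\bigr)&=(4+c)\int q'G_tG_\theta=-(4+c)\int\rho\,G_t\Gamma .
\end{align*}
By \eqref{q}, the terms in $G^2$ cancel, and $2(q-2)\rho-2q''=4q+2b+2c(q-2)$. Thus
\[
\langle\cL\phi,G\rangle=\int\rho\bigl(\Gamma^2-(4+c)G_t\Gamma+4G_{t\theta}^2\bigr)+\bigl(4q+2b+2c(q-2)\bigr)|\nabla G|^2 .
\]
We have
\[
\Gamma^2-(4+c)G_t\Gamma\ge c\,\Gamma^2-\frac{(4+c)^2}{4(1-c)}G_t^2,\qquad \frac{(4+c)^2}{4(1-c)}\,\rho=4q+O(c).
\]
Since $\int\Gamma^2+4G_{t\theta}^2=\int(DG)^2$, it follows that
\[
\langle\cL\phi,G\rangle\ge c^2\|DG\|_2^2+(2b-Cc)\|\nabla G\|_2^2 .\qedhere
\]
\end{proof}

\begin{lem}[the case $b\le0$]
If $b\le0$, then \eqref{coerc} holds with $J=(\tau+\partial_t)(1+\tau\partial_t)^{-1}$ for small $\tau>0$.
\end{lem}

\begin{proof}
Each of $J$ and $J^{-1}$ is a multiple of the identity plus a convolution in $t$ with an integrable kernel supported in $t\ge0$. Since $\Sigma'$ is invariant under forward translations, $J$ is an automorphism of $H^2_0(\Sigma')$.

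A solution of \eqref{q} is symmetric about each of its critical points. Hence $q$ increases on $(0,\frac\pi2)$ and is symmetric about $\frac\pi2$. At its maximum $M$ we have $q''<0$, since $q$ is not constant. So $M^2-4M<b\le0$, which gives $M<4$ and $b>-4$.

Take the Fourier transform in $t$, and let $z=\hat\phi(k,\cdot)\in H^2_0(0,\pi)$. The form of $\cL$ on $z$ is $X+ikY$, where
\begin{align*}
X&=\int_0^\pi|z''-k^2z|^2+2(q-2)\bigl(|z'|^2+k^2|z|^2\bigr)+k\Im(q'z'\bar z),\\
Y&=\int_0^\pi(4-q)\bigl(|z'|^2+k^2|z|^2\bigr)-\tfrac12q''|z|^2 .
\end{align*}

We first bound $Y$. Substituting $z=\tilde z\sin\theta$ shows that
\[
\int(4-q)|z'|^2\ge\int(4-q+q'\cot\theta)|z|^2\ge\int(4-q)|z|^2 .
\]
The expression $4-q-\frac12q''=4+q-\frac12q^2+\frac12b$ is concave in $q$. It exceeds $2$ at $q=0$ and exceeds $4-M$ at $q=M$. Hence $Y\ge\kappa\|z\|_2^2$.

Next we bound $X$. The function $z'$ is $\pi$-periodic with mean zero, so $\|z''\|_2^2\ge4\|z'\|_2^2$ by Wirtinger's inequality. As $q>0$, the form $X$ is positive definite at $k=0$. It is a compact perturbation of $\|z''\|_2^2$, and so it is coercive there. By Young's inequality, for all $k$,
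\[
X\ge\kappa H-Ck^2\|z\|_2^2,\qquad H=\|z''\|_2^2+k^2\|z'\|_2^2+k^4\|z\|_2^2 .
\]

The symbol of $J$ is $(\tau+ik)/(1+i\tau k)$. By Plancherel's theorem,
\[
\langle\cL\phi,J\phi\rangle=\int_\R\frac{\tau(1+k^2)X+(1-\tau^2)k^2Y}{1+\tau^2k^2}\dd k .
\]
Choose $k_0$ so that $X\ge\kappa H/2$ for $|k|\ge k_0$. Then choose $\tau<1$ with $C\tau(1+k_0^2)\le(1-\tau^2)\kappa$. The integrand is then at least $\tau\kappa H/2$ for every $k$.
\end{proof}

\section{Generic behavior for nonnegative flux}\label{sec:generic}

Let $0\le\Phi\le\nu$, and let $g\in\cD_\Phi$ be of any size. We use the map $\cF$ of Section~\ref{sec:large} with $U=U^0_\Phi$ and $\lambda=\delta/2$. Polar coordinates are again centered at the origin.

\begin{lem}[solutions with a small far field]\label{lem:far}
If $u$ is a weak solution with $\limsup_{t\to\infty}[u]_t<\eps_0$, then $u=\tilde U+\cE\gamma+v$ with $v\in V_\beta$ and $\cF(v,\gamma)=0$.
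\end{lem}

\begin{proof}
Since $u\in L^4_{\rm loc}(\overline\Omega)$, the solution is strong. So
\[
u=F_g+aP_1+\cK(u\otimes u),\qquad a=A\one_{t>0}+\int_{-\infty}^t\ell(u\otimes u).
\]
For large $t$, Lemma~\ref{lem:ext} and Proposition~\ref{prop:green} give $[aP_1]_t\le C\eps_0$, and we have $\int_t^{t+1}|a'|\le C\eps_0^2$. So there is $T>0$ such that $|a(t)|+[u]_t\le C\eps_0$ for $t\ge T$. Put
\[
u^\flat=\one_{t>T}u,\qquad a^\flat=\one_{t>T}a,\qquad F=u^\flat-a^\flat P_1-\cK(u^\flat\otimes u^\flat).
\]
Recall that $\eps_0=c_0\eps$. For $c_0$ small we have $\|F\|_*\le\eps$ and $|a^\flat|\le\eps/2$. Hence $u^\flat=\cU(F,a^\flat)$, and $(a^\flat)'=N(F,a^\flat)$ on $(T,\infty)$. For $t>T$ we have $F=F_g+\cK(\one_{t<T}u\otimes u)$, so $\|F-\Phi P_2\|_{\mu_1}<\infty$.

Lemma~\ref{lem:phase} now gives a center solution with $\bar a-a\to0$, and therefore $\limsup|\bar a|\le\eps/2$. Since $a_*=0$, Lemma~\ref{lem:center} forces $\bar a\equiv0$. Thus $[u-\tilde U]_t=O(e^{-\delta t})$.

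It follows that $Q=u\otimes u-\tilde U\otimes\tilde U$ lies in $\jr^{-\beta}L^2$. The field $v=u-\tilde U-\cE\gamma$ equals $\cG Q+A(\gamma)Z$ and satisfies $[v]_t\to0$. By Corollary~\ref{cor:index}, $v\in V_\beta$.
\end{proof}

\begin{lem}[transversality]\label{lem:trans}
At every zero of $\cF$, the partial derivative $\partial_v\cF$ is Fredholm of index $-1$, and the full derivative is surjective.
\end{lem}

\begin{proof}
The operator $\partial_v\cF$ is the Stokes operator of Corollary~\ref{cor:index} plus terms containing $\tilde U$ or $w$. The terms with $\tilde U$ have norm at most $C\nu$. The terms with $w$ are compact, by Rellich's theorem and because $[w]_t\to0$. So the index is $-1$, and the range of the full derivative is closed.

Suppose that $z\in V_{-\beta}$ annihilates this range. Let $\varphi\in C_c^\infty(\R^2)$ be divergence free. Its trace $\dot\gamma$ on $\partial\Omega$ has zero flux, and $\dot v=\varphi-\cE\dot\gamma$ belongs to $V_\beta$ because $\nabla\cE\dot\gamma=O(r^{-3})$. Differentiating $\cF$ in the direction $(\dot v,\dot\gamma)$, we get
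\[
\int_\Omega(\nabla\varphi-u\otimes\varphi-\varphi\otimes u):\nabla z=0 .
\]
We have $u\otimes u\in L^4_{\rm loc}$ and $g\in H^1\subset W^{3/4,4}$. So $u\in W^{1,4}_{\rm loc}(\overline\Omega)$ by the local regularity theory of the Stokes system \cite[Chapter IV]{G}. Extend $u$ to $\R^2$ by even reflection, and extend $z$ by zero. Then, in all of $\R^2$,
\[
-\Delta z-(u\cdot\nabla)z-(\nabla z)^{\top}u+\nabla p=0
\]
for some $p\in L^2_{\rm loc}$ that vanishes for $y<0$. With $\omega=\partial_xz_2-\partial_yz_1$ and $\tilde p=p-2u\cdot z$, this equation reads
\[
\nabla^\perp\omega+\nabla\tilde p=\omega\,(-u_2,u_1)-2(\nabla u)^\top z .
\]
Moreover $2\bar\partial(z_1-iz_2)=-i\omega$. Hence $\Xi=(\tilde p-i\omega,\,z_1-iz_2)$ solves a system $\bar\partial\Xi=\Lambda\Xi$ with real-linear coefficients $\Lambda\in L^4_{\rm loc}$. Elliptic regularity gives first $\Xi\in H^1_{\rm loc}$ and then $\Xi\in W^{1,3}_{\rm loc}$.

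By the Carleman similarity principle \cite[Theorem 2.2]{FHS}, near each of its zeros such a solution is a continuous invertible matrix times a holomorphic map. Since $\Xi$ vanishes for $y<0$, it vanishes identically. Thus $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lem:trans}, $\cF^{-1}(0)$ is a smooth separable Hilbert manifold, and its projection to $\cD_0$ is a Fredholm map of index $-1$. Every point is a critical point of such a map. The Sard--Smale theorem \cite{S} states that the critical values of a smooth Fredholm map between separable Banach manifolds form a meager set. So the image of the projection is meager. By Lemma~\ref{lem:far}, it contains every $\gamma$ for which some weak solution has $\limsup[u]_t<\eps_0$. The last assertion of the theorem holds because $\|U^0_\Phi\|_*\le C\nu<\eps_0$.
\end{proof}

\appendix
\section{Jeffery--Hamel flows and the function $m$}

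\begin{prop}
For small $s$ and $\Phi$, let $W_s=\cS(sP_1+\Phi P_2)$ and $m(s)=\ell(W_s\otimes W_s)$. Then $m(s)=s\,m_0(s^2,\Phi)$, where $m_0$ is analytic and satisfies \eqref{m0}. The small Jeffery--Hamel flows of flux $\Phi$ are exactly the fields $W_s$ with $m(s)=0$.
\end{prop}

\begin{proof}
The operator $\cK$ commutes with scaling and with the reflection $x\mapsto-x$. This reflection fixes $P_2$ and changes the signs of $P_1$ and $\ell$. So $W_s$ is homogeneous of degree $-1$, and $m$ is odd in $s$. It is analytic in $(s,\Phi)$ because $\cS$ is analytic.

Let $Q$ be homogeneous of degree $-2$ with $\ell(Q)=0$. Then $\cG(\one_{r>R}Q)=\cK(\one_{r>R}Q)$. Letting $R\to0$ in Proposition~\ref{prop:green}, we see that $\cK Q$ solves the Stokes system with right-hand side $Q$, has zero flux, and vanishes on $\partial\Omega\setminus\{0\}$. Being homogeneous and divergence free, it is radial. Hence $W_s$ is a Jeffery--Hamel flow of flux $\Phi$ whenever $m(s)=0$.

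Conversely, let $U$ be a small Jeffery--Hamel flow. Multiplying \eqref{JH} by $\sin2\theta$ gives $\ell(U\otimes U)=\frac12\int f^2\sin2\theta=0$. So $U-\cK(U\otimes U)$ is a radial Stokes flow of flux $\Phi$ that vanishes on the boundary, and it must equal $sP_1+\Phi P_2$ for some small $s$. Thus $U=W_s$ and $m(s)=0$.

It remains to compute $m_0$. We have
\[
W_s=sP_1+\Phi P_2+s^2\cK(P_1\otimes P_1)+O(|s\Phi|+\Phi^2+|s|^3).
\]
Since $\ell(P_1\otimes P_1)=0$, the field $\cK(P_1\otimes P_1)$ has the form $r^{-1}f_2(\theta)e_r$. The profile $f_2$ is symmetric about $\frac\pi2$, has mean zero, vanishes at $0$ and $\pi$, and satisfies $f_2''+4f_2+\pi^{-2}\sin^22\theta=\text{const}$. These conditions determine
\[
f_2=\frac{\cos2\theta-\cos4\theta}{24\pi^2}.
\]
The terms of $m$ in $s\Phi$ and $s^3$ are therefore
\[
\frac s\pi\int_0^\pi\Bigl(\frac{2\Phi}\pi\sin^2\theta+s^2f_2\Bigr)\sin^22\theta\dd\theta=\frac{s\Phi}{2\pi}+\frac{s^3}{96\pi^2}.
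\]
This proves \eqref{m0}. It also gives $a_*^2=-48\pi\Phi+O(\Phi^2)$ for $\Phi<0$, and comparing leading terms shows that $W_{\sigma a_*}=U^\sigma_\Phi$.
\end{proof}

\end{document}
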